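\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[left=2.75cm,right=2.75cm,top=3.2cm,bottom=3.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\Hr}{\mathscr H}
\newcommand{\MM}{\mathscr M}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\theta}{\vartheta}

\title[Magnetic Schr\"odinger--Kirchhoff equations]{Nonlocal magnetic Schr\"odinger--Kirchhoff equations\\ in the whole subcritical range}
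\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 35R11, 35Q55, 58E05}
\keywords{Schr\"odinger--Kirchhoff equation, fractional magnetic operators, periodic potentials, bounded Palais--Smale sequences}

\begin{document}

\begin{abstract}
We study a class of fractional magnetic equations modelled on
\[
(a+b[u]_{s,A}^{2\theta-2})(-\Delta)^s_Au+V(x)u=|u|^{p-2}u\quad\text{in }\R^N,
\]
with $a\ge0$, $b>0$ and $1\le\theta<N/(N-2s)$. Mingqi, Pucci, Squassina and Zhang found a radial mountain pass solution for $2\theta<p<2^*_s$. We obtain one for every $p\in(2,2^*_s)$ and every $b$, provided that $A=O(1/|x|)$ and that $V$ is bounded and satisfies a mild averaging condition at infinity. No derivative of $A$ or $V$ is used. For periodic data, constant magnetic fields included, we find a solution as soon as the energy takes a negative value. This is always the case when $A=0$, and the result then also covers the classical Kirchhoff equation in $\R^3$ with a periodic potential and $2<p<6$. Nonexistence results show that the bound on $\theta$, the decay of $A$ and the boundedness of $V$ cannot be dropped.
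\end{abstract}

\maketitle

\section{Introduction and main results}

We look for nontrivial solutions of the fractional Schr\"odinger--Kirchhoff equation
\begin{equation}\label{eq}
M([u]_{s,A}^2)(-\Delta)_A^su+V(x)u=f(x,|u|)u\quad\text{in }\R^N
\end{equation}
when the right-hand side may grow more slowly than the Kirchhoff term. Here $s\in(0,1)$, $N\ge2$, the potentials $A:\R^N\to\R^N$ and $V:\R^N\to\R^+$ are continuous,
\[
[u]_{s,A}^2=\iint_{\R^{2N}}\frac{|u(x)-e^{\ii(x-y)\cdot A(\frac{x+y}2)}u(y)|^2}{|x-y|^{N+2s}}\,dx\,dy,
\]
and $(-\Delta)^s_A$ is the operator associated with this quadratic form, see \cite{dAS}. We write $2^*_s=2N/(N-2s)$. The model problem is
\begin{equation}\label{model}
(a+b[u]_{s,A}^{2\theta-2})(-\Delta)^s_Au+V(x)u=|u|^{p-2}u,\qquad a\ge0,\quad b>0,\quad 2<p<2^*_s,
\end{equation}
with $1\le\theta<2^*_s/2$.

The starting point of this paper is \cite[Theorem 1.1]{MPSZ}, by Mingqi, Pucci, Squassina and Zhang. It gives a radial mountain pass solution of \eqref{eq}, and a radial ground state under one more condition on $M$, if $f$ satisfies the Ambrosetti--Rabinowitz condition with an exponent larger than $2\theta$. That condition bounds all Palais--Smale sequences. For \eqref{model} it means $2\theta<p<2^*_s$, an interval which disappears as $\theta\uparrow2^*_s/2$. Later work on \eqref{eq} has dealt mainly with critical growth, convolution terms and semiclassical concentration, see for example \cite{Amb,LRZ,SSR}.

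What is known for $p\le2\theta$ comes mostly from the case $A=0$, and especially from the classical equation, where $s=1$, $N=3$ and $\theta=2$. Autonomous problems are solved by rescaling \cite{Azz}, and a small Kirchhoff term can be truncated \cite{LLS}. For arbitrary $b$ and nonconstant $V$, Li and Ye \cite{LY} reached $3<p<6$ by combining the monotonicity trick \cite{Jea} with the Poho\v zaev identity, assuming among other things that $V-x\cdot\nabla V\ge0$. The range $2<p<6$ is covered in \cite{Guo,LLZ,TC}, and fractional equations in \cite{LSZ}, again under global conditions on $x\cdot\nabla V$. Such conditions exclude nonconstant periodic potentials, for which the results for arbitrary $b$ that we know of, such as \cite{CFW,MH}, require $p>4$. With a magnetic field the Poho\v zaev identity would also involve derivatives of $A$. Our approach uses no Poho\v zaev identity for \eqref{eq}.

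Except in Theorem \ref{th3}, we always assume
\begin{itemize}
\item[$(V)$] $0<V_0=\inf V\le\sup V<\infty$.
\end{itemize}
The Kirchhoff function $M:\R^+_0\to\R^+_0$ is continuous, $\MM(t)=\int_0^tM$, and
\begin{itemize}
\item[$(M_1)$] {\em $\inf_{t\ge\tau}M(t)>0$ for every $\tau>0$;}
\item[$(M_2)$] {\em for some $\theta\in[1,2^*_s/2)$ we have $tM(t)\le\theta\MM(t)$ for all $t\ge0$, and $tM(t)/\MM(t)\to\theta$ as $t\to\infty$.}
\end{itemize}
Apart from the limit in $(M_2)$, these are the conditions on $M$ in \cite{MPSZ}. They hold for $M(t)=a+bt^{\theta-1}$, also in the degenerate case $a=0$.

The nonlinearity is a Carath\'eodory function, $F(x,\rho)=\int_0^\rho f(x,\sigma)\sigma\,d\sigma$, and
\begin{itemize}
\item[$(f_1)$] {\em $0<\inf f(\cdot,1)\le\sup f(\cdot,1)<\infty$, and there are $2<\mu\le p<2^*_s$ such that, for every $x$, the function $f(x,\rho)\rho^{2-\mu}$ is nondecreasing and $f(x,\rho)\rho^{2-p}$ is nonincreasing in $\rho>0$;}
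\item[$(f_2)$] {\em one of the following holds: {\rm(a)} $p<2\theta$; {\rm(b)} $\mu=p=2\theta$; {\rm(c)} there are $q>2\theta$ and $\rho_0>0$ such that $qF(x,\rho)\le f(x,\rho)\rho^2$ for all $x$ and all $\rho\ge\rho_0$.}
\end{itemize}
Every power $f=\rho^{p-2}$ with $2<p<2^*_s$ is admissible. So is $\sum_{i=1}^kK_i(x)\rho^{p_i-2}$, where $2<p_1<\dots<p_k<2^*_s$, the $K_i\ge0$ are bounded and $\inf K_k>0$, provided that $k=1$ or $p_k\ne2\theta$.

Let $H=H^s_{A,V}(\R^N,\C)$ be the energy space, recalled in Section \ref{sec3}, and let $\Hr$ be its subspace of radial functions. The energy is
\[
\I(u)=\frac12\MM([u]_{s,A}^2)+\frac12\int_{\R^N}V|u|^2dx-\int_{\R^N}F(x,|u|)\,dx.
\]
As in \cite{MPSZ}, a {\em solution in $X$}, where $X=H$ or $X=\Hr$, is a critical point of $\I|_X$. Thus a solution in $\Hr$ is tested only against radial functions. We call it a {\em mountain pass solution} if its energy is the positive level $c$ in \eqref{level}.

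We say that a bounded function $g$ on $\R^+$ is {\em flat at infinity} if
\[
\frac1\ell\int_r^{r+\ell}g-\frac1\ell\int_{r-\ell}^rg\longrightarrow0\qquad\text{as }\ell\to\infty\text{ and }r/\ell\to\infty.
\]
Examples are functions with a limit at infinity, periodic and almost periodic functions, functions with $rg'(r)$ bounded, and sums of these. In the radial case we require
\begin{itemize}
\item[$(H_\infty)$] {\em $|x||A(x)|$ is bounded, and the spherical means of $V$ and of $f(\cdot,\rho)$, for each $\rho>0$, are flat at infinity.}
\end{itemize}

\begin{theorem}[Radial case]\label{th1}
Assume $(V)$, $(M_1)$--$(M_2)$, $(f_1)$--$(f_2)$ and $(H_\infty)$. Then \eqref{eq} has a mountain pass solution $u$ in $\Hr$. Suppose in addition that $V$ and $f$ are radial in $x$, and that $A(gx)=gA(x)$ for all $g$ in a subgroup of $O(N)$ acting transitively on the unit sphere. Then $u$ is also a solution in $H$.
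\end{theorem}

For instance, let $N$ be even, let $J$ be the standard symplectic matrix, and take
\[
A(x)=\frac{\lambda Jx}{1+|x|^2},\qquad V(x)=3+\sin|x|+\sin\log(1+|x|).
\]
Then \eqref{model} has a nontrivial solution in $H$ for all $\lambda\in\R$, $a\ge0$, $b>0$ and $p\in(2,2^*_s)$. Here $x\cdot\nabla V$ is unbounded from above and from below.

The second result needs no rotational symmetry. We assume instead
\begin{itemize}
\item[$(H_{\rm per})$] {\em $V$ and $f$ are $\mathbb Z^N$--periodic in $x$, and $A(x+k)-A(x)$ is independent of $x$ for each $k\in\mathbb Z^N$.}
\end{itemize}
This allows the sum of a periodic and a linear potential $A$, and so every constant magnetic field.

\begin{theorem}[Periodic case]\label{th2}
Assume $(V)$, $(M_1)$--$(M_2)$, $(f_1)$--$(f_2)$ and $(H_{\rm per})$. If $\I$ takes a negative value on $H$, then \eqref{eq} has a mountain pass solution in $H$. If $A=0$, then $\I$ does take negative values, and the solution can be chosen nonnegative.
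\end{theorem}

For any $A$, the energy takes negative values if $(f_2)$(c) holds, and also for \eqref{model} with $b$ small. The last result shows that \cite[Theorem 1.1]{MPSZ} becomes false if one only lowers the exponent in the Ambrosetti--Rabinowitz condition.

\begin{theorem}[Nonexistence]\label{th3}
Let $\inf V>0$ and $2<p<2^*_s$. For all large $b$, equation \eqref{model} has no nontrivial solution, in $H$ or in $\Hr$, in each of the following cases:
\begin{itemize}
\item[(i)] $\theta\ge2^*_s/2$ and $a>0$;
\item[(ii)] $p\le2\theta<2^*_s$ and $A(x)=\mathsf Bx$ with a nonsymmetric matrix $\mathsf B$;
\item[(iii)] $p<2\theta<2^*_s$ and $V(x)\ge(1+|x|)^\alpha$, with $\alpha$ large in terms of $N,s,p,\theta$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) By Theorem \ref{th3}, none of the bound on $\theta$, the decay of $A$ and the boundedness of $V$ can be removed from Theorem \ref{th1}, and the sign condition cannot be removed from Theorem \ref{th2}. We do not know whether flatness and $(f_2)$ are necessary. When $\mu>2\theta$, the result of \cite{MPSZ} applies without $(H_\infty)$. We do not claim that our solutions are ground states.

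(ii) Our main tool is Proposition \ref{well}: the connected component of $0$ in $\{\I<c\}$ is bounded. This set is a potential well in the spirit of \cite{PS}. In $H$ the proposition holds for arbitrary $A$ and with no condition at infinity.

(iii) The closest arguments known to us concern normalized solutions of local Schr\"odinger equations with radial \cite{CJ} and periodic \cite{HIJ} potentials. There a global Poho\v zaev identity is replaced by Morse index bounds and blow-up analysis, and \cite{CJ} excludes concentration on spheres by a one-dimensional Poho\v zaev identity, as we also do. Lemma \ref{redis} is a substitute for a Morse index bound which needs neither a $C^2$ functional nor approximating solutions. We also borrow the location of Palais--Smale sequences from \cite{GP}, the passage from a Poincar\'e inequality to concentration from \cite{GM}, and a dual majorant of the energy as in \cite{Tol}.
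\end{remark}

Section \ref{sec2} records a consequence for $s=1$. Sections \ref{sec3} and \ref{sec4} contain the functional setting and the preliminary lemmas. In Section \ref{sec5} we bound the potential well. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{sec6}, and Theorem \ref{th3} in Section \ref{sec7}.

\section{Remarks on the local case $s=1$}\label{sec2}

The proof of Theorem \ref{th2} uses the form of the seminorm only through Lemmas \ref{known} and \ref{ims}, the invariance under magnetic translations and, when $A=0$, scaling and the continuity of $u\mapsto|u|$. For $s=1$ and $N\ge3$ all these facts are classical, with
\[
[u]_{1,A}^2=\int_{\R^N}|\nabla u-\ii Au|^2dx,\qquad E_\varphi(u)=\int_{\R^N}|\nabla\varphi|^2|u|^2dx.
\]
So Theorem \ref{th2} holds for $s=1$ with the same proof. Taking $N=3$, $A=0$, $\theta=2$ and using the strong maximum principle, we get the following statement, which we have not found in the literature for $p<4$.

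\begin{corollary}
Let $V$ be continuous, positive and $\mathbb Z^3$--periodic. For all $a\ge0$, $b>0$ and $2<p<6$, the equation
\[
-\Big(a+b\int_{\R^3}|\nabla u|^2dx\Big)\Delta u+V(x)u=u^{p-1}
\]
has a positive solution in $H^1(\R^3)$.
\end{corollary}

\section{Functional setup}\label{sec3}

We write $[u]=[u]_{s,A}$ and denote by $(u,v)_A$ the associated real bilinear form. The symbols $[u]_0$ and $(u,v)_0$ refer to $A=0$. Let
\[
D_Au(x,y)=u(x)-e^{\ii(x-y)\cdot A(\frac{x+y}2)}u(y),\qquad G(x,\rho)=\tfrac12f(x,\rho)\rho^2-F(x,\rho),
\]
and, with integrals over $\R^N$,
\[
\V(u)=\int V|u|^2,\quad \PP(u)=\int f(x,|u|)|u|^2,\quad \F(u)=\int F(x,|u|),\quad \G(u)=\int G(x,|u|).
\]
The real Hilbert space $H$ is the closure of $C_c^\infty(\R^N,\C)$ for the norm $\|u\|^2=[u]^2+\V(u)$. The notation $a_n\asymp b_n$ means that $a_n/b_n$ stays between two positive constants for large $n$.

The next lemma collects known facts. Part (i) is in \cite[Section 3]{dAS} and \cite[Section 3]{MPSZ}. Parts (ii) and (iii) follow from (i) by applying \cite[Th\'eor\`eme II.1]{Lio} and \cite[Lemma 2.2]{FQT} to the moduli.

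\begin{lemma}\label{known}
{\rm(i)} We have $[\,|u|\,]_0\le[u]$ and $\|u\|_{2^*_s}\le C[u]$ on $H$, and $H$ embeds compactly in $L^q_{\rm loc}$ for $q<2^*_s$.

{\rm(ii)} $\Hr$ embeds compactly in $L^q$ for $2<q<2^*_s$.

{\rm(iii)} If $(u_n)_n$ is bounded in $H$ and $\sup_y\int_{B_1(y)}|u_n|^2\to0$, then $u_n\to0$ in $L^q$ for $2<q<2^*_s$.
\end{lemma}

For a real bounded Lipschitz function $\varphi$ put
\[
E_\varphi(u)=\iint_{\R^{2N}}\frac{|\varphi(x)-\varphi(y)|^2|u(x)|^2}{|x-y|^{N+2s}}\,dx\,dy.
\]
The second estimate below is a form of the usual localization formula, cf. \cite{LYau}.

\begin{lemma}\label{ims}
If $u\in H$, then $\varphi u\in H$ and
\[
[\varphi u]\le\|\varphi\|_\infty[u]+E_\varphi(u)^{1/2},\qquad \big|[\varphi u]^2-(u,\varphi^2u)_A\big|\le E_\varphi(u).
\]
Moreover $E_\varphi(u)\le C\|\varphi\|_\infty^{2-2s}\Lip(\varphi)^{2s}\|u\|_2^2$, and $E_{h\circ\varphi}\le\Lip(h)^2E_\varphi$ if $h$ is Lipschitz on the range of $\varphi$.
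\end{lemma}

\begin{proof}
The first inequality follows from $D_A(\varphi u)=\varphi(y)D_Au+(\varphi(x)-\varphi(y))u(x)$. The second follows from the identity
\[
|\alpha z-\beta w|^2-\Re\big((z-w)\overline{(\alpha^2z-\beta^2w)}\big)=(\alpha-\beta)^2\Re(z\bar w),\qquad\alpha,\beta\in\R,\quad z,w\in\C,
\]
together with $2|z||w|\le|z|^2+|w|^2$. For the third, integrate $\min\{2\|\varphi\|_\infty,\Lip(\varphi)|x-y|\}^2$ against the kernel. The last is immediate. Finally, compactly supported Lipschitz functions belong to $H$ by mollification, so $\varphi u\in H$ by density.
\end{proof}

\begin{lemma}\label{hardy}
If $|x||A(x)|$ is bounded, then for all $u\in H$
\[
\iint_{\R^{2N}}\frac{|D_Au-D_0u|^2}{|x-y|^{N+2s}}\,dx\,dy\le C\int_{\R^N}\frac{|u|^2}{|x|^{2s}}\,dx\le C'\min\{[u]^2,[u]_0^2\}.
\]
In particular, the seminorms $[\cdot]$ and $[\cdot]_0$ are equivalent.
\end{lemma}

\begin{proof}
If $|x-y|\le|y|$, then $|x+y|/2\ge|y|/2$. Hence $|D_Au-D_0u|\le C\min\{1,|x-y|/|y|\}|u(y)|$ for all $x,y$, and integration in $x$ gives the first inequality. The second is the fractional Hardy inequality $\int|w|^2|x|^{-2s}\le C[w]_0^2$, see \cite{FS}, for $w=|u|$, combined with Lemma \ref{known}(i).
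\end{proof}

Condition $(f_1)$ gives
\begin{equation}\label{fb}
\mu F\le f\rho^2\le pF,\qquad f\le C(\rho^{\mu-2}+\rho^{p-2}),\qquad f\ge C^{-1}\rho^{\mu-2}\ \text{ for }\rho\ge1,
\end{equation}
and $0\le\rho\,\partial_\rho f\le(p-2)f$ for a.e.\ $\rho$. So $\PP,\F,\G$ are Lipschitz on bounded subsets of $L^2\cap L^p$, and $\I$ is of class $C^1$ and uniformly continuous on bounded sets. The functional $\F$ is convex. The function $G(x,\rho)=\int_0^\rho(f(x,\rho)-f(x,\sigma))\sigma\,d\sigma$ is nondecreasing in $\rho$ and comparable to $f\rho^2$. Integrating the monotonicity of $f\rho^{2-\mu}$ and of $f$, we get for $\lambda,\rho,\rho'\ge0$
\begin{align}
F(x,\sqrt\lambda\,\rho)&\ge F(x,\rho)+\frac{\lambda^{\mu/2}-1}{\mu}f(x,\rho)\rho^2,\label{F1}\\
F(x,\rho')&\ge\tfrac12f(x,\rho)\rho'^2-G(x,\rho).\label{F2}
\end{align}
By $(M_2)$, the function $\MM(t)t^{-\theta}$ is nonincreasing. Integrating $\MM'/\MM=(\theta+o(1))/t$, we also find that as $t\to\infty$
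\begin{equation}\label{rv}
\MM(t)=t^{\theta+o(1)},\qquad M(\lambda t)/M(t)\to\lambda^{\theta-1}\ \text{ uniformly for }\lambda\in[\tfrac12,\tfrac32].
\end{equation}

\section{Preliminary results}\label{sec4}

In this section and the next, $X$ is $H$ or $\Hr$, and $(V)$, $(M_1)$--$(M_2)$, $(f_1)$--$(f_2)$ are in force.

\begin{lemma}[Mountain pass geometry]\label{geom}
There is $t_0>0$ such that $\I(u)\ge0$ if $[u]^2\le t_0$, and $\inf\{\I(u):[u]^2=t_0\}>0$. If $|x||A(x)|$ is bounded, or if $(f_2)${\rm(c)} holds, then $\I$ takes negative values on $\Hr$.
\end{lemma}

\begin{proof}
Since $F\le V_0\rho^2/4+C\rho^{2^*_s}$,
\begin{equation}\label{low}
\I(u)\ge\tfrac12\MM([u]^2)+\tfrac14\V(u)-C[u]^{2^*_s}.
\end{equation}
The first claim follows, because $\MM(t)\ge\MM(1)t^\theta$ for $t\le1$ and $2\theta<2^*_s$.

Fix a radial $\varphi\in C_c^\infty(B_2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_1$, and let $u=\tau\varphi(\cdot/L)$. By \eqref{fb} we can fix $\tau$ so that $\frac12\V(u)-\F(u)\le-L^N$ for all $L$. If $|x||A|$ is bounded, Lemma \ref{hardy} gives $\MM([u]^2)\le CL^{\theta(N-2s)}=o(L^N)$ as $L\to\infty$. Under $(f_2)$(c), $\I(\tau\varphi)\le C\tau^{2\theta}-C^{-1}\tau^q$ for large $\tau$.
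\end{proof}

From now on we suppose that $\I$ takes a negative value on $X$, and we set
\begin{equation}\label{level}
c=\inf_{\gamma\in\Gamma}\max_{[0,1]}\I\circ\gamma>0,\qquad\Gamma=\{\gamma\in C([0,1],X):\gamma(0)=0,\ \I(\gamma(1))<0\}.
\end{equation}
Let $\U$ be the connected component of $0$ in $\{u\in X:\I(u)<c\}$, and let $\U'=\{\I<c\}\setminus\U$. Both sets are open and symmetric, and $\U$ is path connected. By the definition of $c$,
\begin{equation}\label{U}
0\le\I<c\quad\text{on }\U.
\end{equation}
Consequently,
\begin{itemize}
\item[$(*)$] {\em along a path which starts at $u\in\U$ and on which $\I\le\I(u)$, the energy drops by less than $c$.}
\end{itemize}

\begin{lemma}[Location of a Palais--Smale sequence]\label{PS}
If $\U$ is bounded, there is a bounded sequence $(u_n)_n$ in $X$ such that $\I(u_n)\to c$, $\I'(u_n)\to0$ in $X'$, $[u_n]^2\to t>0$ and
\begin{equation}\label{loc}
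\dist(u_n,\U)-\min\{1,\dist(u_n,\U')\}\to0.
\end{equation}
If $A=0$, we may also require that the distance from $u_n$ to the nonnegative functions tends to $0$. With $m=M(t)>0$, every weak limit point $u$ of $(u_n)_n$ satisfies
\begin{equation}\label{frozen}
m(u,w)_A+\Re\int Vu\bar w=\Re\int f(x,|u|)u\bar w\qquad\text{for all }w\in X.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=\{u:\dist(u,\U)=\min\{1,\dist(u,\U')\}\}$. This set is closed, bounded and disjoint from $\U\cup\U'$, so $\I\ge c$ on $Z$. Every path in $\Gamma$ goes from $\U$ to $\U'$ and therefore meets $Z$.

Let $0<\eps<c/2$ and $\delta=\sqrt\eps$, and choose $\gamma\in\Gamma$ with $\I\circ\gamma\le c+\eps$. If $A=0$, replace $\gamma$ by $|\gamma|$. Let $S$ be the set of points of $\gamma$ at distance at most $\delta$ from $Z$. Suppose that $\|\I'(u)\|\ge8\eps/\delta$ whenever $\dist(u,S)\le2\delta$ and $|\I(u)-c|\le2\eps$. The deformation lemma \cite[Lemma 2.3]{Wil} then gives a continuous map $\eta:X\to X$ which moves points by at most $\delta$, fixes those with $|\I-c|>2\eps$, and satisfies $\I\circ\eta\le c-\eps$ on $S$. The path $\eta\circ\gamma\in\Gamma$ meets $Z$, necessarily at a point of $\eta(S)$, which is impossible. Letting $\eps\to0$, we get a bounded Palais--Smale sequence at level $c$ with $\dist(u_n,Z)\to0$. It satisfies \eqref{loc}, and the additional property if $A=0$.

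Pass to a subsequence with $[u_n]^2\to t$. If $t=0$, then $\PP(u_n)\to0$ by interpolation. Then $\langle\I'(u_n),u_n\rangle\to0$ gives $\V(u_n)\to0$, so $c=0$, a contradiction. Finally, \eqref{frozen} follows from the local compactness in Lemma \ref{known}(i).
\end{proof}

The next lemma moves mass from one region to another while keeping the Kirchhoff term fixed.

\begin{lemma}[Redistribution]\label{redis}
Let $u\in X\setminus\{0\}$, and let $\varphi:\R^N\to[0,1]$ be Lipschitz, and radial if $X=\Hr$. Assume that $\eps:=E_\varphi(u)/[u]^2\le1$. For $|\tau|\le1/6$ set
\[
\bar\varphi=\frac{(u,\varphi u)_A}{[u]^2},\qquad\psi_\tau=\big(1+\tau(\varphi-\bar\varphi)\big)^{1/2},\qquad u_\tau=\frac{[u]}{[\psi_\tau u]}\,\psi_\tau u.
\]
Then $\tau\mapsto u_\tau$ is a path in $X$, $\|u_\tau-u\|\le C|\tau|\|u\|$, and $[\psi_\tau u]^2=(1+e_\tau)[u]^2$ with $|e_\tau|\le\tau^2\eps$. Moreover, either for all $\tau\in[0,1/6]$ or for all $\tau\in[-1/6,0]$,
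\[
\I(u_\tau)\le\I(u)-\tau^2\Big(c_1\int(\varphi-\bar\varphi)^2f(x,|u|)|u|^2-C_1\eps\big(\V(u)+\PP(u)\big)\Big),
\]
where $c_1,C_1>0$ depend only on $\mu$.
\end{lemma}

\begin{proof}
Let $\xi=\varphi-\bar\varphi$. By Lemma \ref{ims}, $|\bar\varphi|\le2$. Hence $|\xi|\le3$, $\frac12\le\psi_\tau^2\le\frac32$ and $E_{\psi_\tau}(u)\le\tau^2E_\varphi(u)$. Since $(u,\xi u)_A=0$, we have $(u,\psi_\tau^2u)_A=[u]^2$, and Lemma \ref{ims} gives the first assertions.

Write $|u_\tau|^2=\lambda|u|^2$, where $\lambda=(1+\tau\xi)/(1+e_\tau)\in[\frac13,2]$. Then $|\lambda-1-\tau\xi|\le2\tau^2\eps$, and so $(\lambda-1)^2\ge\frac12\tau^2\xi^2-\tau^2\eps$. Since $\mu>2$, there is $c_1>0$ such that
\[
\frac{\lambda^{\mu/2}-1}{\mu}\ge\frac{\lambda-1}2+2c_1(\lambda-1)^2\qquad\text{on }[\tfrac13,2].
\]
Write $f$ for $f(x,|u|)$. From $[u_\tau]=[u]$ and \eqref{F1} we get
\begin{align*}
\I(u_\tau)-\I(u)&\le\frac12\int(V-f)(\lambda-1)|u|^2-2c_1\int(\lambda-1)^2f|u|^2\\
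&\le\frac\tau2\int(V-f)\xi|u|^2-c_1\tau^2\int\xi^2f|u|^2+(1+2c_1)\tau^2\eps\big(\V(u)+\PP(u)\big).
\end{align*}
Choose the sign of $\tau$ so that the linear term is nonpositive.
\end{proof}

For $0\le\varrho\in L^2\cap L^p$ define
\[
Q_\varrho(w)=\int\big(V-f(x,\varrho)\big)|w|^2,\qquad\I_\varrho(w)=\tfrac12\MM([w]^2)+\tfrac12Q_\varrho(w)+\G(\varrho).
\]
By \eqref{F2}, $\I(w)\le\I_\varrho(w)$, with equality if $\varrho=|w|$. We write $w_0\sim w_1$ if $w_0$ and $w_1$ both lie in $\U$ or both lie in $\U'$.

\begin{lemma}[Joining]\label{join}
If $[w_0]=[w_1]>0$ and $\I_\varrho(w_0),\I_\varrho(w_1)<c$ for one and the same $\varrho$, then $w_0\sim w_1$.
\end{lemma}

\begin{proof}
Since $\U=-\U$, we may suppose that $w_1\neq\pm w_0$, and we may change the sign of $w_1$. Let $\kappa=\max_iQ_\varrho(w_i)/[w_i]^2$. The quadratic form $Q_\varrho-\kappa[\cdot]^2$ is nonpositive at $w_0$ and at $w_1$. Choose the sign of $w_1$ so that its polar form is nonpositive at $(w_0,w_1)$. Then the form is nonpositive on the segment from $w_0$ to $w_1$, and this segment avoids $0$. Rescale each point of the segment to have seminorm $[w_0]$. On the resulting path $\I\le\I_\varrho\le\max_i\I_\varrho(w_i)<c$.
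\end{proof}

The last lemma is the Poho\v zaev identity on the line. We include a proof because our functions are complex valued; the integration by parts is the one used in \cite{DFW}. Put
\[
\bb(v,w)=\gamma_0\,\Re\iint_{\R^2}\frac{(v(y)-v(y'))\overline{(w(y)-w(y'))}}{|y-y'|^{1+2s}}\,dy\,dy',\qquad\gamma_0=\int_{\R^{N-1}}\frac{dz}{(1+|z|^2)^{(N+2s)/2}}.
\]

\begin{lemma}\label{poh}
Let $V_\infty>0$, let $f_\infty=f_\infty(\rho)$ satisfy $(f_1)$, and let $F_\infty(\rho)=\int_0^\rho f_\infty(\sigma)\sigma\,d\sigma$. If $v\in H^s(\R,\C)$ satisfies
\begin{equation}\label{lim}
\bb(v,\zeta)+V_\infty\Re\int_\R v\bar\zeta=\Re\int_\R f_\infty(|v|)v\bar\zeta\qquad\text{for all }\zeta\in H^s(\R,\C),
\end{equation}
then $\frac{1-2s}2\,\bb(v,v)+\frac12V_\infty\|v\|_2^2=\int_\R F_\infty(|v|)$.
\end{lemma}

\begin{proof}
We have $v=\mathcal R(g(v))$, where $g(z)=f_\infty(|z|)z$ and $\mathcal R$ is the Fourier multiplier $(\kappa|\xi|^{2s}+V_\infty)^{-1}$ for some $\kappa>0$. By the Sobolev embedding, $\mathcal R$ maps $L^r$ into $L^{q}$ if $1<r<\infty$, $r\le q\le\infty$ and $1/q>1/r-2s$. Split $g(v)$ according to whether $|v|\le1$ or $|v|>1$. We see that $v\in L^q$ with $q\ge p$ implies $v\in L^{\tilde q}$ whenever $\tilde q\ge q$ and $1/\tilde q>(p-1)/q-2s$. Since $(p-2)/p<2s$ and $v\in L^p$, finitely many steps give $v\in L^\infty$. As $g$ is locally Lipschitz and $g(0)=0$, $v\in H^\sigma$ with $\sigma\le1$ implies $v\in H^{\sigma+2s}$. Hence $v\in H^{1+2s}$.

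For real $Y\in C_c^\infty(\R)$,
\[
\bb(v,Yv')=-\frac{\gamma_0}2\iint_{\R^2}\frac{|v(y)-v(y')|^2}{|y-y'|^{1+2s}}\Big(Y'(y)+Y'(y')-(1+2s)\frac{Y(y)-Y(y')}{y-y'}\Big)dy\,dy'.
\]
For $v\in C_c^\infty$ this follows by integrating by parts on $\{|y-y'|>\eps\}$, the boundary terms being $O(\eps^{2-2s})$. Both sides are continuous on $H^{1+s}$, so it holds for our $v$. On the other hand, \eqref{lim} with $\zeta=Yv'$ gives
\[
\bb(v,Yv')=\int_\R Y'\big(\tfrac12V_\infty|v|^2-F_\infty(|v|)\big).
\]
Take $Y(y)=y\chi(y/R)$, where $\chi\in C_c^\infty$ equals $1$ near $0$, and let $R\to\infty$. Dominated convergence gives the result.
\end{proof}

\section{Boundedness of the potential well}\label{sec5}

\begin{proposition}\label{well}
If $X=H$, or if $X=\Hr$ and $(H_\infty)$ holds, then $\U$ is bounded.
\end{proposition}

\begin{proof}
By \eqref{low} it is enough to bound $[u]$ on $\U$. Suppose that $u_n\in\U$ and $t_n=[u_n]^2\to\infty$. We pass to subsequences freely and write
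\[
m_n=M(t_n),\quad\ell_n=m_n^{1/(2s)},\quad\MM_n=\MM(t_n),\quad\V_n=\V(u_n),\quad\PP_n=\PP(u_n),\quad\F_n=\F(u_n).
\]
By \eqref{U} and \eqref{fb},
\begin{equation}\label{en}
2\F_n=\MM_n+\V_n+O(1),\qquad\PP_n\asymp\MM_n+\V_n\to\infty.
\end{equation}

\smallskip\noindent{\em Step 1: the points $u_n$ are almost critical.} We claim that
\begin{equation}\label{crit}
\langle\I'(u_n),w_n\rangle=o(\PP_n)\qquad\text{whenever }w_n\in X,\ [w_n]^2=O(t_n),\ \V(w_n)=O(\PP_n).
\end{equation}
We may assume that $[w_n]^2\le t_n$ and $\V(w_n)\le\PP_n$. For $0\le\tau\le1/6$ we have $[u_n+\tau w_n]^2=(1+\sigma)t_n$ with $|\sigma|\le3\tau$. By \eqref{rv} there is a sequence $\eta_n\to0$ such that
\[
\big|\MM((1+\sigma)t_n)-\MM_n-m_nt_n\sigma\big|\le m_nt_n|\sigma|(\eta_n+C|\sigma|)\qquad\text{for }|\sigma|\le\tfrac12.
\]
Since $m_nt_n\le\theta\MM_n\le C\PP_n$ and $\F$ is convex,
\[
\I(u_n+\tau w_n)\le\I(u_n)+\tau\langle\I'(u_n),w_n\rangle+C\PP_n(\eta_n\tau+\tau^2).
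\]
If \eqref{crit} fails, we may assume that $\langle\I'(u_n),w_n\rangle\le-\delta\PP_n$ with $\delta>0$. Then, for large $n$, $\I(u_n+\tau w_n)\le\I(u_n)-\delta\tau\PP_n/2$ on a fixed interval $[0,\tau_0]$. This contradicts $(*)$.

Taking $w_n=u_n$ gives
\begin{equation}\label{neh}
\PP_n=m_nt_n+\V_n+o(\PP_n)=\theta\MM_n+\V_n+o(\PP_n).
\end{equation}
Together with $\PP_n\ge\mu\F_n$ and \eqref{en}, this yields $(\frac\mu2-1)\V_n\le(\theta-\frac\mu2)\MM_n+o(\PP_n)$. Hence $\PP_n\asymp\MM_n\asymp m_nt_n$ and $\theta\ge\mu/2>1$. The condition $\theta<2^*_s/2$ is equivalent to $N(\theta-1)/(2s)<\theta$. So by \eqref{rv}
\begin{equation}\label{scale}
\PP_n=t_n^{\theta+o(1)},\qquad\ell_n\to\infty,\qquad\ell_n^N=t_n^{N(\theta-1)/(2s)+o(1)}=o(\PP_n).
\end{equation}

\smallskip\noindent{\em Step 2: $\V_n\asymp\PP_n$.} Otherwise we may assume that $\V_n=o(\PP_n)$. Then \eqref{en} and \eqref{neh} give $\PP_n=2\theta\F_n+o(\PP_n)$. In case (a) of $(f_2)$ this contradicts $\PP_n\le p\F_n$. In case (c) it contradicts $q\F_n\le\PP_n+C\V_n$.

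In case (b), $\F$ is homogeneous of degree $2\theta$. So for $\lambda\ge1$
\[
\I(\sqrt\lambda\,u_n)-\I(u_n)\le(\lambda^\theta-1)\I(u_n)-\frac{\lambda^\theta-\lambda}2\V_n\le(\lambda^\theta-1)\Big(c-\frac{\theta-1}{2\theta}\V_n\Big).
\]
By $(*)$, $\V_n$ is bounded. Interpolation between $L^2$ and $L^{2^*_s}$ now gives $\PP_n\le Ct_n^{N(\theta-1)/(2s)}$, which contradicts \eqref{scale}.

\smallskip\noindent{\em Step 3: concentration at the scale $\ell_n$.} Let $\nu_n$ be the probability measure $\PP_n^{-1}f(x,|u_n|)|u_n|^2dx$. Let $\varphi$ take values in $[0,1]$, satisfy $\Lip(\varphi)\le1/(R\ell_n)$, and be radial if $X=\Hr$. By Lemma \ref{ims},
\begin{equation}\label{E}
E_\varphi(u_n)\le CR^{-2s}m_n^{-1}\V_n\le CR^{-2s}t_n.
\end{equation}
In the rest of the proof $R$ is large, $C$ is independent of $R$ and $n$, and $o(1)$ refers to $n\to\infty$ with $R$ fixed. Lemma \ref{redis} and $(*)$ give the Poincar\'e type inequality
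\begin{equation}\label{poin}
\min_{\kappa\in\R}\int(\varphi-\kappa)^2d\nu_n\le CR^{-2s}+\frac{C}{\PP_n}.
\end{equation}
If $\varphi=0$ on a set of $\nu_n$--measure at least $1/2$, the left-hand side is at least $\frac12\nu_n\{\varphi=1\}$.

If $X=H$, let $r_{n,j}$ be a median of the coordinate $x_j$ for $\nu_n$, and put $d_n(x)=\max_j|x_j-r_{n,j}|$. If $X=\Hr$, let $r_n$ be a median of $|x|$, and put $d_n(x)=\big||x|-r_n\big|$. In both cases let $\Omega_n(R)=\{d_n<R\ell_n\}$. Apply \eqref{poin} to $\varphi=\min\{1,h/(R\ell_n)\}$, where $h=(x_j-r_{n,j})^\pm$ or $h=(|x|-r_n)^\pm$ respectively. We obtain
\begin{equation}\label{t1}
\nu_n\big(\R^N\setminus\Omega_n(R)\big)\le CR^{-2s}+o(1).
\end{equation}
Next let $\chi=\min\{1,(d_n/(R\ell_n)-1)^+\}$, which vanishes on $\Omega_n(R)$ and equals $1$ outside $\Omega_n(2R)$. Take $w_n=\chi^2u_n$ in \eqref{crit}. Lemma \ref{ims}, \eqref{E} and \eqref{t1} give
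\begin{equation}\label{t2}
m_n[\chi u_n]^2+\V(\chi u_n)\le\big(CR^{-2s}+o(1)\big)\PP_n.
\end{equation}

\smallskip\noindent{\em Step 4: the case $X=H$.} By \eqref{fb}, $\int_{\{|u_n|>K\}}|u_n|^2\le CK^{2-\mu}\PP_n$ for $K\ge1$. Since $V$ is bounded, \eqref{t2} gives
\[
\V_n\le CK^2|\Omega_n(2R)|+\big(CK^{2-\mu}+CR^{-2s}+o(1)\big)\PP_n.
\]
By Step 2, we can fix $K$ and $R$ so large that $\PP_n=O(|\Omega_n(2R)|)$. If $X=H$, or if $X=\Hr$ and $r_n/\ell_n$ is bounded, this says that $\PP_n=O(\ell_n^N)$, which contradicts \eqref{scale}. The proof is complete for $X=H$. We are left with the case
\[
X=\Hr,\qquad a_n:=r_n/\ell_n\to\infty,\qquad\PP_n=O(\Lambda_n),\quad\text{where }\Lambda_n=|\mathbb S^{N-1}|\,r_n^{N-1}\ell_n.
\]

\smallskip\noindent{\em Step 5: a one-dimensional profile.} On $\Hr$ the functional $\I$ does not change if $V$ and $f$ are replaced by their spherical means. So we regard $V$, $f$ and $u_n$ as functions of $r=|x|$. Put $v_n(y)=u_n(r_n+\ell_ny)$ for $y\in J_n=(-a_n/2,a_n/2)$. The volume element is $\Lambda_n(1+y/a_n)^{N-1}dy$.

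Let $r,r'\in[r_n/2,3r_n/2]$ and $e\in\mathbb S^{N-1}$. On the spherical cap $\{\omega:|\omega-e|\le|r-r'|/r_n\}$ we have $|re-r'\omega|\le3|r-r'|$. Hence
\[
\int_{\mathbb S^{N-1}}\frac{d\omega}{|re-r'\omega|^{N+2s}}\ge\frac{C^{-1}}{r_n^{N-1}|r-r'|^{1+2s}}.
\]
With Lemma \ref{hardy} this gives
\[
\|v_n\|_{H^s(J_n)}^2\le C\Lambda_n^{-1}\big(m_n[u_n]_0^2+\V_n\big)\le C\beta_n,\qquad\beta_n:=\PP_n/\Lambda_n=O(1).
\]
The space $H^s(-R,R)$ embeds compactly in $L^p(-R,R)$, because $p(1-2s)<2$. For a fixed large $R$, \eqref{t1} and \eqref{fb} then give $\beta_n\le C_R(\beta_n^{\mu/2}+\beta_n^{p/2})$. Therefore
\begin{equation}\label{comp}
\Lambda_n\asymp\PP_n\asymp m_nt_n.
\end{equation}
Along a subsequence, $v_n\to v$ in $L^p_{\rm loc}(\R)$, and $v\in H^s(\R,\C)$ by Fatou's lemma.

Let $g$ be flat at infinity, and let $g_\infty$ be a local weak$^*$ limit of $g(r_n+\ell_n\,\cdot)$. Then $\int_y^{y+h}g_\infty=\int_{y-h}^yg_\infty$ for all $y\in\R$ and $h>0$, so $g_\infty$ is constant. By a diagonal argument and the equicontinuity of $f$ in $\rho$, we may thus assume that, locally weakly$^*$,
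\[
V(r_n+\ell_n\,\cdot)\rightharpoonup V_\infty\ge V_0,\qquad f(r_n+\ell_n\,\cdot,\rho)\rightharpoonup f_\infty(\rho)\quad\text{for every }\rho,
\]
where the limits do not depend on $y$. The function $f_\infty$ satisfies $(f_1)$, and $F(r_n+\ell_n\,\cdot,\rho)\rightharpoonup F_\infty(\rho)$.

This is enough to pass to the limit in integrals of $V|v_n|^2$, $f|v_n|^2$, $F$ and $fv_n\bar\zeta$, with $\zeta$ bounded, over a bounded interval. Indeed, by the Lipschitz bounds of Section \ref{sec3}, we may first replace $v_n$ by a simple function close to $v$ in $L^p$, with an error which is uniformly small for large $n$. For simple functions, weak$^*$ convergence applies. The tails are controlled by \eqref{t1} and \eqref{t2}. We conclude that
\begin{equation}\label{conv}
\frac{\V_n}{\Lambda_n}\to V_\infty\|v\|_2^2,\qquad\frac{\PP_n}{\Lambda_n}\to\int_\R f_\infty(|v|)|v|^2,\qquad\frac{\F_n}{\Lambda_n}\to\int_\R F_\infty(|v|).
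\end{equation}
In particular $v\neq0$.

\smallskip\noindent{\em Step 6: the limit equation.} Let $\zeta\in C_c^\infty(\R,\C)$ and $\zeta_n(x)=\zeta((|x|-r_n)/\ell_n)$. Then $\|\zeta_n\|_2^2=O(\Lambda_n)$ and $\|\Delta\zeta_n\|_2^2=O(\Lambda_n\ell_n^{-4})$. Let $L$ be the operator
\[
Lw(z)=\int_{\R^N}\frac{2w(z)-w(z+h)-w(z-h)}{|h|^{N+2s}}\,dh,
\]
so that $(u,w)_0=\Re\int u\overline{Lw}$. Interpolation, Lemma \ref{hardy} and \eqref{comp} give
\[
[\zeta_n]^2=O(\Lambda_n/m_n)=O(t_n),\qquad\|m_nL\zeta_n\|_2^2=O(\Lambda_n).
\]
So \eqref{crit} applies to $w_n=\zeta_n$.

We first remove the magnetic potential. For large $n$, the function $\chi$ of Step 3 equals $1$ on $\{|x|<r_n/2\}$. By Lemma \ref{hardy} and \eqref{t2},
\[
\int\frac{|u_n|^2}{|x|^{2s}}\le Cr_n^{-2s}\V_n+C[\chi u_n]^2\le C\big(a_n^{-2s}+R^{-2s}+o(1)\big)t_n.
\]
As $R$ is arbitrary, this integral is $o(t_n)$. Also $\int|\zeta_n|^2|x|^{-2s}=O(a_n^{-2s}t_n)$. Lemma \ref{hardy} and the Cauchy--Schwarz inequality therefore give
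\[
m_n(u_n,\zeta_n)_A=m_n(u_n,\zeta_n)_0+o(\Lambda_n).
\]

The function $m_nL\zeta_n$ is radial. Its value at radius $r_n+\ell_ny$ is $LZ_n(ye_1)$, where $Z_n(z)=\zeta(|z+a_ne_1|-a_n)$. The functions $Z_n$ are bounded in $C^2(\R^N)$ and converge pointwise to $\zeta(z_1)$. So $LZ_n(ye_1)$ converges, boundedly, to
\[
\gamma_0\int_\R\frac{2\zeta(y)-\zeta(y+h)-\zeta(y-h)}{|h|^{1+2s}}\,dh.
\]
By \eqref{t2} and the $L^2$ bound on $m_nL\zeta_n$, the complement of $\Omega_n(2R)$ contributes at most $C(R^{-s}+o(1))\|m_nL\zeta_n\|_2\Lambda_n^{1/2}$ to $m_n(u_n,\zeta_n)_0$. Hence $\Lambda_n^{-1}m_n(u_n,\zeta_n)_A\to\bb(v,\zeta)$. Dividing \eqref{crit} by $\Lambda_n$, and then using density, we see that $v$ solves \eqref{lim}.

Finally, \eqref{neh}, \eqref{conv} and \eqref{lim} with $\zeta=v$ give $\theta\MM_n/\Lambda_n\to\bb(v,v)>0$. So \eqref{en} becomes
\[
\frac1{2\theta}\,\bb(v,v)+\frac12V_\infty\|v\|_2^2=\int_\R F_\infty(|v|).
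\]
By Lemma \ref{poh}, $1/\theta=1-2s$. But $1/\theta>1-2s/N>1-2s$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec6}

\subsection{Proof of Theorem \ref{th1}}
Take $X=\Hr$. By Lemma \ref{geom} and Proposition \ref{well}, Lemma \ref{PS} applies. Along a subsequence $u_n\rightharpoonup u$, and $\PP(u_n)\to\PP(u)$ by Lemma \ref{known}(ii). Using $\langle\I'(u_n),u_n\rangle\to0$ and \eqref{frozen}, we get
\[
m[u_n]^2+\V(u_n)=\PP(u_n)+o(1)\to\PP(u)=m[u]^2+\V(u).
\]
So $u_n\to u$ strongly, and $u$ is a critical point of $\I|_\Hr$ at level $c$.

Under the symmetry assumption, the maps $w\mapsto w\circ g$ are isometries of $H$ which preserve $\I$, and their common fixed points form $\Hr$. The gradient of $\I$ at $u$ is fixed by these maps, so it lies in $\Hr$. It is also orthogonal to $\Hr$, and therefore it vanishes.\qed

\subsection{Proof of Theorem \ref{th2}}
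Take $X=H$. If $A=0$, then $\I$ takes negative values by Lemma \ref{geom}. For $k\in\mathbb Z^N$ let $\alpha_k=A(\cdot+k)-A$, a constant vector. The magnetic translation $T_kw(x)=e^{\ii\alpha_k\cdot x}w(x-k)$ is a linear isometry of $H$ onto itself which preserves $[\cdot]$ and $\I$. Hence it preserves $\U$ and $\U'$.

By Proposition \ref{well}, Lemma \ref{PS} provides $(u_n)_n$, $t$ and $m$. Its conclusions remain true if each $u_n$ is translated. We pass to subsequences freely.

\smallskip\noindent{\em Step 1: two profiles.} We have $\PP(u_n)\ge mt+o(1)$. By Lemma \ref{known}(iii) we may assume, after translation, that $u_n\rightharpoonup u^1\neq0$. Let $z_n=u_n-u^1$ and $t_1=[u^1]^2$, so that $[z_n]^2\to t-t_1$. Choose $R_n\to\infty$ so slowly that $z_n\to0$ in $L^2\cap L^p$ on $B_{2R_n}$. Since $u^1$ tends to $0$ in $L^2\cap L^p$ outside $B_{R_n}$,
\begin{equation}\label{split}
\begin{gathered}
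\PP(u_n)=\PP(u^1)+\PP(z_n)+o(1),\qquad\G(u_n)=\G(u^1)+\G(z_n)+o(1),\\
|u^1||z_n|\to0\quad\text{in }L^1\cap L^{p/2}.
\end{gathered}
\end{equation}
As $u^1$ solves \eqref{frozen} and $\langle\I'(u_n),u_n\rangle\to0$, it follows that
\begin{equation}\label{z}
m[z_n]^2+\V(z_n)=\PP(z_n)+o(1).
\end{equation}
If $\PP(z_n)\to0$ along a subsequence, then $u_n\to u^1$ and $u^1$ is the required solution.

Otherwise Lemma \ref{known}(iii) gives $k_n\in\mathbb Z^N$ such that $T_{k_n}^{-1}z_n$ converges, weakly and a.e., to some $u^2\ne0$. Necessarily $|k_n|\to\infty$. So $T_{k_n}^{-1}u_n\rightharpoonup u^2$ as well, and $u^2$ solves \eqref{frozen}. Moreover $t-t_1\ge[u^2]^2>0$. Put $c_0=\frac12(\MM(t)-mt)$. Computing $\I(u_n)-\frac12\langle\I'(u_n),u_n\rangle$ and using Fatou's lemma, we find
\begin{equation}\label{c}
c=c_0+\G(u^1)+\lim_n\G(z_n),\qquad\lim_n\G(z_n)\ge\G(u^2).
\end{equation}
Let $\varrho_*=\max\{|u^1|,|u^2|\}$. Then
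\begin{equation}\label{star}
c_0+\G(\varrho_*)=c_0+\G(u^1)+\G(u^2)-\G(\min\{|u^1|,|u^2|\})\le c.
\end{equation}

\smallskip\noindent{\em Step 2: equality in \eqref{star} gives a solution.} In this case $u^1u^2=0$ a.e.\ and $\G(z_n)\to\G(u^2)$. So $G(x,|T_{k_n}^{-1}z_n|)\to G(x,|u^2|)$ in $L^1$. Since $f\rho^2\le CG$, we get $\PP(z_n)\to\PP(u^2)$. By \eqref{z} and \eqref{frozen}, $T_{k_n}^{-1}z_n\to u^2$ strongly, and hence $t=t_1+[u^2]^2$.

Because $u^1u^2=0$, the sum $u=u^1+u^2$ solves \eqref{frozen}. Testing the equation of $u^1$ with $u^2$ gives $(u^1,u^2)_A=0$. Thus $[u]^2=t$, so $u$ solves \eqref{eq}, and $\I(u)=c_0+\G(u)=c$. If $A=0$, the weak limits $u^1$ and $u^2$ are nonnegative, so the solution found here or in Step 1 is nonnegative.

It remains to exclude strict inequality in \eqref{star}. We assume it from now on.

\smallskip\noindent{\em Step 3: the profiles lie on the same side.} For $w\ne0$ write $\widehat w=\sqrt t\,w/[w]$. By \eqref{frozen},
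\[
Q_{\varrho_*}(u^i)\le\V(u^i)-\PP(u^i)=-m[u^i]^2,\qquad i=1,2.
\]
So $\I_{\varrho_*}(\widehat{u^i})\le c_0+\G(\varrho_*)<c$, and $\widehat{u^1}\sim\widehat{u^2}$ by Lemma \ref{join}.

Next take $\varrho=|z_n|$. By \eqref{z}, $Q_\varrho(z_n)=-m[z_n]^2+o(1)$. By Fatou's lemma, $Q_\varrho(T_{k_n}u^2)\le-m[u^2]^2+o(1)$. In view of \eqref{c}, $\I_\varrho$ is at most $c-\G(u^1)+o(1)$ at both $\widehat{z_n}$ and $T_{k_n}\widehat{u^2}$. Hence for large $n$
\begin{equation}\label{chain}
\widehat{z_n}\sim T_{k_n}\widehat{u^2}\sim\widehat{u^2}\sim\widehat{u^1}.
\end{equation}

\smallskip\noindent{\em Step 4: redistribution near $u_n$.} We first make an observation. Let $\eta_n$ be real and uniformly bounded, with $\Lip(\eta_n)\to0$. Suppose that $\eta_n=0$ outside $B_{2R_n}$, and that on $B_{R_n}$ it equals a constant which tends to $\eta$. Then
\begin{equation}\label{cut}
\eta_nu_n\to\eta u^1\quad\text{in }H.
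\end{equation}
Indeed, the convergence holds in $L^2\cap L^p$, and so weakly in $H$. Testing $\I'(u_n)$ with $\eta_n^2u_n$ and using Lemma \ref{ims}, we get
\[
m[\eta_nu_n]^2+\V(\eta_nu_n)\to\eta^2\PP(u^1)=m[\eta u^1]^2+\V(\eta u^1),
\]
which proves \eqref{cut}.

Let $(w_n)_n$ be any sequence with $\|w_n-u_n\|\to0$. Apply Lemma \ref{redis} to $w_n$, with $\varphi_n(x)=\min\{1,(2-|x|/R_n)^+\}$. Then $\eps_n\to0$, and $\bar\varphi_n\to\kappa:=t_1/t\in(0,1)$ by \eqref{cut}. Moreover
\[
\liminf_n\int(\varphi_n-\bar\varphi_n)^2f(x,|w_n|)|w_n|^2\ge(1-\kappa)^2\PP(u^1)>0.
\]
So there is $\delta>0$ such that, for large $n$,
\begin{equation}\label{drop}
\I(w_{n,\tau})\le\I(w_n)-\delta\tau^2\qquad\text{for }\tau\text{ between }0\text{ and }\tau_0,
\end{equation}
where $\tau_0=\pm1/6$ may be taken independent of $n$ along a subsequence.

Take first $w_n=u_n$. Since $\|w_{n,\tau}-w_n\|\le C|\tau|$ and $\tau\ne0$ can be arbitrarily small, \eqref{drop} shows that $\dist(u_n,\U\cup\U')\to0$. By \eqref{loc},
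\begin{equation}\label{both}
\dist(u_n,\U)\to0\qquad\text{and}\qquad\dist(u_n,\U')\to0.
\end{equation}

\smallskip\noindent{\em Step 5: conclusion.} Now let $\|w_n-u_n\|\to0$ and $\I(w_n)<c$. We claim that $w_n\sim\widehat{u^1}$ along a subsequence.

Let $y_n=\widehat{w_{n,\tau_0}}$. As $[w_{n,\tau_0}]^2=[w_n]^2\to t$, we have $y_n-w_{n,\tau_0}\to0$. By \eqref{drop} and the uniform continuity of $\I$, for large $n$
\[
w_n\sim w_{n,\tau_0}\sim y_n,\qquad\I(y_n)\le c-\delta/40.
\]
The multiplier $\psi_{\tau_0}$ of Lemma \ref{redis} is constant on $B_{R_n}$ and constant outside $B_{2R_n}$. These two constants tend to $\alpha=(1+\tau_0(1-\kappa))^{1/2}$ and $\beta=(1-\tau_0\kappa)^{1/2}$. Applying \eqref{cut} to $\psi_{\tau_0}$ minus its outer value, we get
\[
y_n=\alpha u^1+\beta z_n+o(1)\quad\text{in }H,\qquad\alpha^2\kappa+\beta^2(1-\kappa)=1.
\]
Take $\varrho=|y_n|$. The forms $Q_\varrho$ are bounded on $H$ uniformly in $n$, and their cross terms at $(u^1,z_n)$ tend to $0$ by \eqref{split}. Hence
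\[
Q_\varrho(y_n)=\alpha^2\kappa\,Q_\varrho(\widehat{u^1})+\beta^2(1-\kappa)\,Q_\varrho(\widehat{z_n})+o(1).
\]
So at one of the two points $\widehat{u^1}$, $\widehat{z_n}$ we have $\I_\varrho\le\I_\varrho(y_n)+o(1)=\I(y_n)+o(1)<c$. By Lemma \ref{join} and \eqref{chain}, $y_n\sim\widehat{u^1}$. This proves the claim.

By \eqref{both}, the claim applies both to a sequence in $\U$ and to a sequence in $\U'$. So $\widehat{u^1}\in\U\cap\U'=\emptyset$. This contradiction completes the proof.\qed

\section{Proof of Theorem \ref{th3}}\label{sec7}

Let $u\neq0$ be a solution of \eqref{model}, and let $t=[u]^2>0$. Distinguishing the cases $\rho^{p-2}\le V$ and $\rho^{p-2}>V$, we see that $\rho^p\le V\rho^2+V^{-(q-p)/(p-2)}\rho^q$ for every $q\ge p$. Testing the equation with $u$ therefore gives
\begin{equation}\label{non}
at+bt^\theta\le\int V^{-(q-p)/(p-2)}|u|^q,\qquad p\le q\le2^*_s.
\end{equation}

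(i) Take $q=2^*_s$ and $\lambda=(2^*_s/2-1)/(\theta-1)\in(0,1]$. Then $a^{1-\lambda}b^\lambda t^{2^*_s/2}\le at+bt^\theta\le Ct^{2^*_s/2}$, which bounds $b$.

(ii) We claim that $\|u\|_2\le C[u]$ on $H$. The operators $S_hu(x)=e^{\ii h\cdot\mathsf B(x-h/2)}u(x-h)$ are unitary on $L^2$, and
\[
[u]^2=\int_{\R^N}\frac{\|u-S_hu\|_2^2}{|h|^{N+2s}}\,dh,\qquad S_hS_k=e^{\ii\omega(h,k)}S_kS_h,\quad\omega(h,k)=h\cdot\mathsf Bk-k\cdot\mathsf Bh.
\]
Hence
\[
|1-e^{\ii\omega(h,k)}|\,\|u\|_2=\|S_hS_ku-S_kS_hu\|_2\le2\|u-S_hu\|_2+2\|u-S_ku\|_2.
\]
Since $\mathsf B$ is not symmetric, there are two balls on whose product $|1-e^{\ii\omega}|\ge1$. Squaring and integrating over this product proves the claim. By interpolation, $\|u\|_{2\theta}\le C[u]$. Now \eqref{non} with $q=2\theta$ gives $bt^\theta\le Ct^\theta$.

(iii) Take $q=2\theta$. If $\alpha$ is large, the weight in \eqref{non} belongs to $L^{2^*_s/(2^*_s-2\theta)}$. The H\"older and Sobolev inequalities again give $bt^\theta\le Ct^\theta$.\qed

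\end{document}
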